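\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ox}{\otimes}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sB}{\mathscr B}
\newcommand{\Br}{\mathrm{Bar}\,}
\newcommand{\thick}{\mathrm{thick}}

\title[Twisting cochains from arbitrary coalgebras]{Hochschild cohomology via twisting cochains from arbitrary coalgebras, with applications to quadratic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negron showed that the twisted hom complex of an acyclic twisting cochain $C\to A$ computes the Hochschild cohomology ring of $A$, provided the coalgebra $C$ is connected. We prove that connectedness can be dropped if and only if the finite rank twisted modules over $A$, left and right, embed fully faithfully in the derived category. We also lift the resulting map from the Hochschild cohomology of $C$ to that of $A$ to the $B_\infty$ level, allowing curvature on both sides. For quadratic algebras we prove a converse to Negron's theorem under finiteness hypotheses, and we show that the Koszul cup product need not be graded commutative.
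\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. The Hochschild cohomology ring $HH^\bullet(A)$ of a dg algebra $A$ is the cohomology of $\RHom_{A^e}(A,A)$. The standard model for this dg algebra is large, and twisting cochains supply smaller ones. A twisting cochain $\pi:C\to A$ from a curved dg coalgebra determines a dg algebra $\Hom^\pi_k(C,A)$ and a bimodule map
\[
\varepsilon:A\ox_\pi C\ox_\pi A\to A.
\]
We call $\pi$ \emph{acyclic} if $\varepsilon$ is a quasi-isomorphism, with nothing further assumed. There is then a canonical dg algebra map
\[
\lambda_\pi:\Hom^\pi_k(C,A)\to\RHom_{A^e}(A,A).
\]
Negron \cite[Theorem 5.3]{N} proved that it is a quasi-isomorphism when $C$ is connected and $\pi$ vanishes on the coradical $C_0=k$.

We determine exactly when these two hypotheses can be removed. A \emph{twisted module} is a dg module whose underlying graded module is free of finite rank. Say that $A$ is \emph{complete} if $\Hom_A(N',N)\to\RHom_A(N',N)$ is a quasi-isomorphism for any two twisted right modules and for any two twisted left modules. If $k$ is not perfect, coalgebras are understood to have separable coradical, as connected ones do.

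\begin{theorem}[\ref{thm:main}]\label{intro1}
For a dg algebra $A$ the following are equivalent.
\begin{enumerate}
\item $\lambda_\pi$ is a quasi-isomorphism for every curved dg coalgebra $C$ and every acyclic twisting cochain $\pi:C\to A$.
\item For every such $\pi$, the vector spaces $H^\bullet(\Hom^\pi_k(C,A))$ and $HH^\bullet(A)$ are isomorphic.
\item $A$ is complete.
\end{enumerate}
\end{theorem}

Ordinary algebras are complete, as are all dg algebras concentrated in nonpositive degrees. The exterior algebra on a generator of degree $1$ is not, so the statement with no hypothesis at all is false. The name comes from Example~\ref{ex:adic}, where the condition turns out to be adic completeness.

For a single $\pi$ it suffices to test the twisted modules which come from simple $C$-comodules. Under Negron's hypotheses these are the shifts of $A$, and we recover his theorem. Theorem~\ref{thm:coeff} gives a necessary and sufficient condition for a single $\pi$ to compute Hochschild cohomology with all coefficients. In the text $A$ may also be curved. In that case one computes the Hochschild cohomology of a chosen dg category of twisted modules.

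Our second result goes beyond the cup product. Let $CH^\bullet(A)$ and $CH^\bullet(C)$ be the Hochschild cochain complexes of $A$ and $C$. Both are $B_\infty$-algebras, and $\pi$ induces a dg algebra map $\varphi_\ast:CH^\bullet(C)\to\Hom_k^\pi(C,A)$.

\begin{theorem}[\ref{thm:B}]\label{intro2}
Let $\pi:C\to A$ be acyclic. Suppose that $A$ is complete, or that $C$ is connected and $\pi|C_0=0$. Then the map $H^\bullet(\lambda_\pi\varphi_\ast)$ is induced by a morphism $CH^\bullet(C)\to CH^\bullet(A)$ in the homotopy category of $B_\infty$-algebras. In particular it preserves Gerstenhaber brackets.
\end{theorem}

Finally we ask whether acyclicity is needed. Any finitely generated quadratic algebra $B$ has a canonical twisting cochain $e$, with twisted hom complex $B^!\ox^eB$. It is acyclic exactly when $B$ is Koszul.

\begin{theorem}[\ref{thm:converse}, \ref{thm:free}]\label{intro3}
\begin{enumerate}
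\item Suppose $B$ has finite global dimension or is a finite module over its center. Then the natural map $HH^\bullet(B)\to H^\bullet(B^!\ox^eB)$ is bijective if and only if $B$ is Koszul.
\item There is a quadratic algebra $B$, with four generators and four relations, such that $H^\bullet(B^!\ox^eB)$ contains a free algebra on two classes of degree $2$.
\end{enumerate}
\end{theorem}

The ring $H^\bullet(B^!\ox^eB)$ is the Koszul cohomology of Berger, Lambre and Solotar. They asked whether it is always graded commutative \cite[Section 3.4]{BLS}, and the question is taken up again in \cite{BS}. Part (2) shows that it is not. The analogue of (1) with coefficients in $k$ is in \cite[Section 2]{BLS}.

We now compare the first two theorems with earlier work. Herscovich \cite{H} and Briggs and G\'elinas \cite{BG} study Hochschild cohomology by way of twisting cochains in the augmented, conilpotent setting. Keller \cite{K19}, using work of Lowen and Van den Bergh \cite{LV19}, proved that $CH^\bullet(C)$ and $CH^\bullet(A)$ are equivalent $B_\infty$-algebras when $A$ is augmented, $C$ is connected and uncurved, and $\Omega C\to A$ is a quasi-isomorphism. Theorem~\ref{intro2} extends this, by a different method.

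The closest work on non-connected coalgebras is that of Guan, Holstein, Lazarev and Rasmussen \cite{GHLR}. They show that one particular coalgebra, the extended bar construction, computes the Hochschild cohomology of the category of all twisted modules. They also show that this invariant is preserved by Koszul duality as a dg algebra. Here the coalgebra and the category of twisted modules are both arbitrary, the criterion is necessary as well as sufficient, and the comparison is made at the $B_\infty$ level.

\subsection{Organization}
Section~\ref{sec:prelim} contains background and a description of simple bicomodules. The map $\lambda_\pi$ is constructed in Section~\ref{sec:tw}. The main theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:B} treats $B_\infty$-structures, and Section~\ref{sec:quad} treats quadratic algebras.

\section*{Notations and conventions}

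We use cohomological $\mathbb Z$-gradings, the Koszul sign rule, Sweedler notation and the sign conventions of \cite{N}. Brackets denote graded commutators. Modules and comodules carry differentials, and the word ``graded'' signals that the differential has been forgotten. We write $\Hom_{A^e}$ for the complex of bimodule maps.

A \emph{filtration} is increasing, exhaustive and indexed by an ordinal. It starts at $0$ and takes unions at limit ordinals. For a set $\cP$ of modules, $\thick(\cP)$ is its closure under shifts, cones and retracts in the homotopy category.

Throughout, every simple graded subcoalgebra of a coalgebra is assumed to be dual to a separable algebra. This is automatic when $k$ is perfect, and it holds for connected coalgebras over any field.

\section{Preliminaries on curved modules and comodules}\label{sec:prelim}

\subsection{Curved algebras}
Our references are \cite{N} and \cite[Sections 6.1, 6.2]{P}. A curved dg algebra $(A,d,c_A)$ satisfies $d^2=[c_A,-]$ and $dc_A=0$. On its left modules, right modules and bimodules, $d^2m$ equals $c_Am$, $-mc_A$ and $[c_A,m]$ respectively. The maps between two modules of the same kind form a complex.

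Each $a\in A^1$ gives a new curved dg algebra
\[
A^a=(A,\ d-[a,-],\ c_A-da+a^2),
\]
and twisting differentials by $a$ identifies $A$-modules with $A^a$-modules. We call $a$ a \emph{twisting element} if $A^a$ has zero curvature. A \emph{curved morphism} $(\phi,a):A'\to A$ is an algebra map $\phi:A'\to A^a$ which preserves the derivation and the curvature. These compose by the rule
\begin{equation}\label{eq:compose}
(\psi,b)(\phi,a)=(\psi\phi,\ b+\psi(a)).
\end{equation}

For a curved dg coalgebra $(C,d,f_C)$, the convolution algebra $\Hom_k(C,A)$ has curvature $c_A\epsilon-1_Af_C$. A twisting cochain $\pi$ is a twisting element of this algebra, and $\Hom^\pi_k(C,A)=\Hom_k(C,A)^\pi$. A curved morphism $(\phi,a)$ carries $\pi$ to $a\epsilon+\phi\pi$. A $C$-comodule is a graded comodule with an operator $d$ which makes it a module, on the opposite side, over the curved dg algebra $C^\ast$.

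\subsection{Simple bicomodules}

\begin{lemma}\label{lem:contract}
Let $Y$ be a module or bimodule over a curved dg algebra, and let $Y_0\subset Y$ be a graded submodule. Then $Y_0+dY_0$ is a submodule, and $d$ induces a degree $1$ map of graded modules $Y_0\to Y/Y_0$. If this map is bijective then $Y$ is contractible.
\end{lemma}

\begin{proof}
The first two claims follow from the Leibniz rule and the inclusion $d^2Y_0\subset Y_0$. For the last, we have $Y=Y_0\oplus dY_0$. The composite $h:Y\to Y/Y_0\cong Y_0\subset Y$ satisfies $h(y)=0$ and $h(dy)=y$ for $y\in Y_0$. Hence $dh+hd=1$.
\end{proof}

The differential of $C$ need not preserve the coradical filtration, and the next lemma takes the place of that filtration. Related structure theory for curved coalgebras is developed in \cite{BL}.

\begin{lemma}\label{lem:simple}
Every $C$-comodule or bicomodule has a filtration with simple, finite dimensional subquotients. A simple bicomodule is either contractible or a direct summand of $U'\ox U$, for a simple left comodule $U'$ and a simple right comodule $U$.
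\end{lemma}

\begin{proof}
Any element lies in a finite dimensional graded subcomodule $Y_0$, and hence in the finite dimensional subcomodule $Y_0+dY_0$. So nonzero objects have simple subobjects, and the first claim follows by transfinite induction.

Let $Y$ be a simple bicomodule and $Y_0$ a simple graded subbicomodule. Then $Y=Y_0+dY_0$. If $Y_0\neq Y$, the surjection $Y_0\to Y/Y_0$ is bijective, and $Y$ is contractible by Lemma~\ref{lem:contract}.

Suppose that $Y=Y_0$. Let $S_1$ and $S_2$ be the quotients of $C^\ast$ by the left and right annihilators of $Y$. These ideals are stable under $d$, so the $S_i$ are finite dimensional curved dg algebras. Their radicals are graded and nilpotent, and therefore kill $Y$. So the $S_i$ are semisimple, and they are separable by our convention. Thus $d=[u_i,-]$ on $S_i$ for some $u_i$ of degree $1$. The element $c_{S_i}-u_i^2$ is central of degree $2$, hence nilpotent, hence zero.

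Put $[u,y]=u_1y-(-1)^{|y|}yu_2$. Then $d_Y-[u,-]$ is a degree $1$ endomorphism of the finite dimensional simple graded bimodule $Y$, so it vanishes. Since $S_1\ox S_2^{op}$ is semisimple, $Y$ is a graded summand of $U\ox U'$ for a simple graded left $S_1$-module $U$ and a simple graded right $S_2$-module $U'$. Give $U$ the differential $v\mapsto u_1v$, and give $U'$ the differential $v\mapsto-(-1)^{|v|}vu_2$. Then $U$ is a simple right comodule and $U'$ is a simple left comodule. The differential of $U\ox U'\cong U'\ox U$ is $[u,-]$, so the graded splitting commutes with the differentials.
\end{proof}

\subsection{Twisted modules and completeness}
From now on a \emph{twisted module} over a curved dg algebra $A$ is a right module $N$ which is graded free of finite rank. The left modules with this property are the duals $N^\vee=\Hom_A(N,A)$.

Fix a set $\cP=\{P_i\}$ of twisted modules, and put
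\[
P=\bigoplus_iP_i,\qquad P^\vee=\bigoplus_iP_i^\vee,\qquad E=P\ox_AP^\vee=\bigoplus_{i,j}\Hom_A(P_j,P_i).
\]
We regard $E$ as a dg category with identity morphisms $e_i$. Its modules, hom complexes and Hochschild cohomology are taken in that sense, object by object. For an $A$-bimodule $Z$ we have the dg $E$-bimodule
\[
\Phi Z=P\ox_AZ\ox_AP^\vee,\qquad e_i(\Phi Z)e_j=\Hom_{A^e}(P_i^\vee\ox P_j,Z).
\]
In the setting of the introduction $A$ is uncurved and $\cP=\{A\}$, so that $E=A$ and $\Phi$ is the identity. This choice is understood whenever $\cP$ is not specified.

Let $\tau:\sB E\to E$ be the universal twisting cochain on the unnormalized bar construction, and let $\Br E=E\ox_\tau\sB E\ox_\tau E$. The tensor products here are over $\bigoplus_ike_i$. The dg functor
\[
pM=\Br E\ox_EM\ox_E\Br E
\]
gives a semi-free resolution $pM\to M$ of each dg bimodule $M$.

For a twisted module $N$, write $N^r=N\ox_AP^\vee$ and $N^\ell=P\ox_AN^\vee$. These are a right and a left dg $E$-module.

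\begin{definition}[Completeness]\label{def:complete}
A class $\cN$ of twisted modules is \emph{complete} along $\cP$ if the maps
\[
\Hom_A(N',N)\to\RHom_E(N'^r,N^r),\qquad \Hom_A(N',N)\to\RHom_E(N^\ell,N'^\ell)
\]
are quasi-isomorphisms for all $N,N'\in\cN\cup\cP$. We say that $A$ is complete along $\cP$ if the class of all twisted modules is.
\end{definition}

Conditions of this kind appear in the work of Keller \cite{K03} and of Lowen and Van den Bergh \cite{LV05} on the invariance of Hochschild complexes.

\section{Twisted tensor products and the comparison map}\label{sec:tw}

Let $\pi:C\to A$ be a twisting cochain, with $C$ and $A$ both possibly curved. As in \cite[Section 3]{N}, the convolution algebra acts on $A\ox C\ox A$ by
\begin{align*}
f\cdot(a\ox c\ox b)&=(-1)^{|f|(|a|+|c_1|)}a\ox c_1\ox f(c_2)b,\\
(a\ox c\ox b)\cdot f&=(-1)^{|f|(|c|+|b|)}af(c_1)\ox c_2\ox b.
\end{align*}
The same formulas apply to $A\ox Y\ox A$ for any bicomodule $Y$. The tensor product differential satisfies
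\[
d^2(a\ox y\ox b)=[c_A,a]\ox y\ox b+a\ox d^2y\ox b+a\ox y\ox[c_A,b].
\]
This is the commutator with $c_A$ for the outer $A$-actions, plus the commutator with $c_A\epsilon-1_Af_C$ for the convolution actions. Twisting by $\pi$ removes the second term. So $d-[\pi,-]$ defines an $A$-bimodule $A\ox_\pi Y\ox_\pi A$, even when $A$ is curved. This construction is a dg functor of $Y$, and it takes exact sequences to graded split exact sequences.

Write $K=K_\pi=A\ox_\pi C\ox_\pi A$ and $\varepsilon(a\ox c\ox b)=\epsilon(c)ab$. The left convolution action is a dg algebra map
\[
l:\Hom^\pi_k(C,A)\to\End_{A^e}(K).
\]
Restriction to $C$ identifies $\Hom_{A^e}(K,M)$ with $\Hom^\pi_k(C,M)$, by the computation in \cite[Proposition 4.1]{N}, which does not involve the curvature. Under this identification $\varepsilon\, l(f)=f$.

\begin{definition}[The comparison map]
We call $\pi$ \emph{acyclic} along $\cP$ if $\Phi\varepsilon:\Phi K\to E$ is a quasi-isomorphism. In this case the composite $q:p\Phi K\to\Phi K\to E$ is a semi-free resolution, and we define the dg algebra map
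\[
\lambda_\pi:\Hom^\pi_k(C,A)\to\End_{E^e}(p\Phi K)=\RHom_{E^e}(E,E),\qquad f\mapsto p\Phi(l(f)).
\]
\end{definition}

For $A$-bimodules $Z$ and $M$ there is a natural map
\[
\gamma_{Z,M}:\Hom_{A^e}(Z,M)\to\Hom_{E^e}(p\Phi Z,\Phi M)=\RHom_{E^e}(\Phi Z,\Phi M).
\]
Call $Z$ \emph{$M$-good} if this is a quasi-isomorphism. When $\pi$ is acyclic, composition with $q$ is a quasi-isomorphism and $q_\ast\lambda_\pi=\gamma_{K,A}$. Therefore
\begin{equation}\label{eq:good}
\lambda_\pi\text{ is a quasi-isomorphism}\iff K\text{ is $A$-good}.
\end{equation}

\begin{lemma}\label{lem:closure}
The class of $M$-good bimodules contains the contractible bimodules and each $P_i^\vee\ox P_j$. It is closed under shifts, cones and homotopy retracts. A bimodule is $M$-good if it has a graded split filtration with $M$-good subquotients.
\end{lemma}

\begin{proof}
We have $\Phi(P_i^\vee\ox P_j)=Ee_i\ox e_jE$, so for this bimodule both sides of $\gamma$ compute $e_i(\Phi M)e_j$. The other claims in the first two sentences hold because $\gamma$ is a transformation of dg functors.

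Both functors take graded split exact sequences to exact sequences, and directed unions to inverse limits. Given a filtration $(Z_\alpha)$ as in the statement, the cones of the maps $\gamma_{Z_\alpha,M}$ thus form a continuous well-ordered tower of surjections with acyclic kernels. The limit of such a tower is acyclic, since a primitive for a cocycle can be lifted one stage at a time.
\end{proof}

\begin{lemma}\label{lem:twosided}
A class $\cN$ is complete along $\cP$ if and only if $N^\vee\ox N'$ is $A$-good for all $N,N'\in\cN\cup\cP$.
\end{lemma}

\begin{proof}
We have $\Phi(N^\vee\ox N')=N^\ell\ox N'^r$. By adjunction, $\gamma_{N^\vee\ox N',A}$ is the composite
\[
\Hom_A(N',N)\to\RHom_E(N'^r,N^r)\to\RHom_E\big(N'^r,\RHom_E(N^\ell,E)\big),
\]
where the second arrow is induced by the canonical map $\beta_N:N^r\to\RHom_E(N^\ell,E)$. The component of $\beta_N$ at $P_i$ is $\gamma_{N^\vee\ox P_i,A}$. It is also the second map of Definition~\ref{def:complete} for $N'=P_i$. So either condition of the lemma makes every $\beta_N$ a quasi-isomorphism. Given this, $N^\vee\ox N'$ is $A$-good exactly when the first map of Definition~\ref{def:complete} is a quasi-isomorphism. Exchanging left and right gives the same conclusion for the second map.
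\end{proof}

Finally, put
\[
\cN_\pi=\{U\ox_\pi A:\ U\text{ a simple right $C$-comodule}\}.
\]
These are twisted modules. Their duals are the modules $A\ox_\pi U'$, with $U'=U^\ast$ a simple left comodule.

\section{Presentation of the main theorem}\label{sec:main}

In this section $A$ is a curved dg algebra and $\cP$ is a set of twisted modules. Acyclicity and completeness are taken along $\cP$.

\begin{theorem}\label{thm:main}
If $\pi:C\to A$ is acyclic and $\cN_\pi$ is complete, then $\lambda_\pi$ is a quasi-isomorphism of dg algebras. Moreover, the following are equivalent.
\begin{enumerate}
\item $\lambda_\pi$ is a quasi-isomorphism for every curved dg coalgebra $C$ and every acyclic $\pi:C\to A$.
\item For every such $\pi$, the vector spaces $H^\bullet(\Hom^\pi_k(C,A))$ and $HH^\bullet(E)$ are isomorphic.
\item $A$ is complete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:coeff}
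Let $\pi:C\to A$ be acyclic. The map
\[
\gamma_{K,M}:\Hom^\pi_k(C,M)\to\RHom_{E^e}(E,\Phi M)
\]
is a quasi-isomorphism for every bimodule $M$ if and only if $\cN_\pi\subset\thick(\cP)$. In this case $\cN_\pi$ is complete.
\end{theorem}

For $\cP=\{A\}$ the condition of Theorem~\ref{thm:coeff} says that $K$ is semi-projective, and then $l$ itself is a quasi-isomorphism. If $C$ is connected in the sense of \cite{N} and $\pi|C_0=0$, then $\cN_\pi$ consists of the shifts of $A$. This gives \cite[Theorem 5.3]{N}.

\begin{corollary}\label{cor:cases}
In each of the following cases, $\lambda_\pi$ and all the maps $\gamma_{K,M}$ are quasi-isomorphisms for every acyclic $\pi$.
\begin{enumerate}
\item $A$ is a dg algebra with $A^{>0}=0$, and $\cP=\{A\}$.
\item $A$ is a dg algebra with $A^{<0}=A^1=0$ and $A^0=k$, and $\cP=\{A\}$.
\item $A$ is any curved dg algebra, and $\cP$ contains every twisted module up to isomorphism.
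\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to show that every twisted module $V\ox A$ lies in $\thick(\cP)$. This is trivial in case (3). In the other cases, a nonzero $V$ contains a nonzero homogeneous cocycle. In (1) take any vector of top degree. In (2) take $v$ of lowest degree; then $dv\in V$, and we use $v$ or $dv$. This cocycle generates a shift of $A$, and the quotient is a twisted module of smaller rank. Now use induction.
\end{proof}

In case (3), $HH^\bullet(E)$ is the Hochschild cohomology of the second kind of \cite{GHLR}.

\begin{example}
Let $A=k[x]/(x^2)$, with $|x|=1$ and $d=0$. The twisting element $x$ defines an acyclic twisted module whose endomorphism dg algebra is $A$. So $A$ is not complete. For an explicit failure take $C=\sB A\oplus k$, with $\pi=\tau$ on the first summand and $\pi(1)=x$ on the second. The second summand contributes an acyclic summand to $K$, so $\pi$ is acyclic. It also contributes a direct factor $A$ to $\Hom^\pi_k(C,A)$, which $H^\bullet(\lambda_\pi)$ kills.
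\end{example}

\begin{example}\label{ex:adic}
Let $Q$ be a commutative noetherian $k$-algebra, let $P$ be the Koszul complex on generators of an ideal $I$, and put $E=\End_Q(P)$. Twisted $Q$-modules lie in $\thick(Q)$, so completeness along $\{P\}$ can be tested on $N=N'=Q$. By \cite[Theorem 0.1]{PSY}, the derived endomorphism algebras of $P$ and of $P^\vee$ over $E$ both have cohomology isomorphic to the $I$-adic completion of $Q$, as $Q$-algebras. Thus $Q$ is complete along $\{P\}$ if and only if it is $I$-adically complete.

The same criterion applies to the dg algebra $E$. Indeed, $-\ox_QP^\vee$ is an equivalence of module categories which matches twisted modules up to direct summands.

For $I=(u)$, the rings $k[u]$ and $k[[u]]$ give quasi-isomorphic dg algebras $E$, and only the second is complete. Also $k[[u]]\notin\thick(P)$. So completeness is strictly weaker than asking that all twisted modules lie in $\thick(\cP)$.
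\end{example}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{lemma}\label{lem:devissage}
If $N^\vee\ox N'$ is $M$-good for all $N,N'\in\cN_\pi$, then $K$ is $M$-good.
\end{lemma}

\begin{proof}
Filter the bicomodule $C$ with simple subquotients $Y$. This gives a graded split filtration of $K$ with subquotients $A\ox_\pi Y\ox_\pi A$. By Lemma~\ref{lem:simple}, each of these is contractible or is a summand of some $(A\ox_\pi U')\ox(U\ox_\pi A)$. Now apply Lemma~\ref{lem:closure}.
\end{proof}

To prove that completeness is necessary we need a large supply of twisting cochains. Let $\cT=\{T_i\}$ be a set of twisted modules containing $\cP$. Define $T$, $T^\vee$ and the dg category $F=T\ox_AT^\vee$ as before. For a dg $F$-bimodule $M$ put
\[
\Psi M=T^\vee\ox_FM\ox_FT.
\]
Then $\Phi\Psi M$ is the restriction $M|_\cP$ of $M$ to the full subcategory $E\subset F$.

\begin{lemma}\label{lem:realize}
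Let $M$ be a dg $F$-bimodule with $M|_\cP$ acyclic. Then there are a dg coalgebra $C$ and a twisting cochain $\pi:C\to A$, acyclic along $\cP$, such that
\[
K_\pi\cong\Psi(\Br F)\oplus\Psi(pM).
\]
\end{lemma}

\begin{proof}
We first work over $S=\bigoplus_ike_i\subset F$. Consider the dg $\sB F$-bicomodule $Y=\sB F\ox_\tau M\ox_\tau\sB F$. Make $D=\sB F\oplus Y$ into a dg coalgebra by letting the comultiplication on $Y$ be the sum of the two coactions. Extending $\tau$ by zero gives a twisting cochain $\rho:D\to F$, with
\[
K_\rho=F\ox_\rho D\ox_\rho F=\Br F\oplus pM.
\]
Its map to $F$ is the usual one on $\Br F$, and is zero on $pM$.

Next we turn $D$ into a coalgebra over $k$. Write $T_i=V_i\ox A$, $V=\bigoplus V_i$ and $V^\ast=\bigoplus V_i^\ast$. Give the matrix category $F_0=V\ox A\ox V^\ast$ the derivation and curvature coming from $A$. The differential of $T_i$ is $1\ox d_A-x_i$ for a twisting element $x_i\in e_iF_0e_i$, and $F=F_0^x$ with $x=(x_i)$. Set
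\[
C=V^\ast\ox_SD\ox_SV.
\]
Its differential is that of $D$. Its comultiplication applies $\Delta_D$ and then inserts the coevaluation $S\to V\ox V^\ast$ between the two factors. Its counit is $\epsilon_D$ followed by evaluation. Word length gives $C$ a coalgebra grading whose degree zero part is the sum of the matrix coalgebras $V_i^\ast\ox V_i$. So $C$ satisfies our separability convention.

The $V_i$ are finite dimensional, so for each $A$-bimodule $Z$ we have an isomorphism
\[
\Hom_{S^e}(D,V\ox Z\ox V^\ast)\cong\Hom_k(C,Z),\qquad g\mapsto(\mathrm{ev}\ox1\ox\mathrm{ev})(1\ox g\ox1).
\]
It commutes with differentials. It also commutes with convolution, because the product of $F_0$ is given by evaluation. Twisting the algebra $\Hom_{S^e}(D,F_0)$ by $x\epsilon$ gives $\Hom_{S^e}(D,F)$, so $x\epsilon+\rho$ is a twisting element. Let $\pi$ be the corresponding twisting cochain. Then, naturally in $Z$,
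\begin{align*}
\Hom_{A^e}(K_\pi,Z)&=\Hom^\rho_{S^e}(D,T\ox_AZ\ox_AT^\vee)\\
&=\Hom_{F^e}(K_\rho,T\ox_AZ\ox_AT^\vee)=\Hom_{A^e}(\Psi K_\rho,Z).
\end{align*}
Hence $K_\pi\cong\Psi K_\rho$. The two maps $\varepsilon$ correspond, since each is the unit of its convolution algebra. So $\Phi\varepsilon$ is the restriction of $\Br F\oplus pM\to F$ to $\cP$, which is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemmas~\ref{lem:twosided} and~\ref{lem:devissage} together with \eqref{eq:good}. It gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear.

Assume (2), and let $N$ and $N'$ be twisted modules. Take $\cT=\cP\cup\{N,N'\}$ and $M_0=Fe_N\ox e_{N'}F$, so that $\Psi M_0=N^\vee\ox N'$. Let $M_1$ be the $F$-bimodule induced from the semi-free $E$-bimodule $p(M_0|_\cP)$. Let $M$ be the cone of the natural map $M_1\to M_0$. Then $M|_\cP$ is acyclic. Also $M$ is semi-free, so $pM\to M$ is a homotopy equivalence.

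Choose a cardinal $\kappa>\dim HH^\bullet(E)$, and apply Lemma~\ref{lem:realize} to a direct sum of $\kappa$ copies of $M$. We obtain an acyclic $\pi$ such that $H^\bullet(\Hom^\pi_k(C,A))$ contains a product of $\kappa$ copies of $H^\bullet(\Hom_{A^e}(\Psi M,A))$. By (2), the complex $\Hom_{A^e}(\Psi M,A)$ must be acyclic. Since $\Phi\Psi M$ is acyclic as well, $\Psi M$ is $A$-good.

The bimodule $\Psi M_1$ has a graded split filtration by shifts of the $P_i^\vee\ox P_j$, so it is $A$-good by Lemma~\ref{lem:closure}. It follows that $\Psi M_0=N^\vee\ox N'$ is $A$-good. Lemma~\ref{lem:twosided} now gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Suppose $\cN_\pi\subset\thick(\cP)$. By Lemma~\ref{lem:closure}, $N^\vee\ox N'$ is $M$-good for all $M$ and all $N,N'\in\cN_\pi\cup\cP$. So $K$ is $M$-good by Lemma~\ref{lem:devissage}, and $\cN_\pi$ is complete by Lemma~\ref{lem:twosided}.

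Conversely, suppose that $K$ is $M$-good for all $M$. Take $N\in\cN_\pi$, and write $N^\vee=A\ox_\pi U'$. Choose a semi-free resolution $G\to N^\ell$, and let $L$ be the cone of $P^\vee\ox_EG\to N^\vee$. Then $P\ox_AL$ is acyclic. For the bimodule $M=\Hom_k(N^\vee,L)$ we have
\[
e_i(\Phi M)e_j=\Hom_k(P_j\ox_AN^\vee,\ P_i\ox_AL),
\]
which is acyclic. Hence $\Hom_{A^e}(K,M)=\Hom_A(K\ox_AN^\vee,L)$ is acyclic.

The map $\varepsilon\ox1:K\ox_AN^\vee\to N^\vee$ has the section $a\ox v\mapsto a\ox v_{-1}\ox1\ox v_0$. This section is closed, because the two twisting terms which act on the middle copy of $A$ cancel. So $\Hom_A(N^\vee,L)$ is acyclic, and the identity of $N^\vee$ factors up to homotopy through $P^\vee\ox_EG$. As $N^\vee$ is finitely generated, we may replace $G$ by a semi-free submodule of finite rank. Thus $N^\vee\in\thick\{P_i^\vee\}$, and by duality $N\in\thick(\cP)$.
\end{proof}

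\section{Lifting the comparison to $B_\infty$-algebras}\label{sec:B}

\subsection{Two $B_\infty$-structures}
A $B_\infty$-structure on a dg algebra $H$ is a product which makes $\sB H$ a dg bialgebra \cite{GJ}. A $B_\infty$-morphism is a map of these dg bialgebras. We use the standard description of such structures by their functors of points; compare \cite{K06}.

Let $\Gamma$ be a connected uncurved dg coalgebra with grouplike element $1$, and write $A_\Gamma=\Hom_k(\Gamma,A)$. A \emph{$\Gamma$-point} of $H$ is a dg coalgebra map $\Gamma\to\sB H$, or equivalently a twisting cochain $\Gamma\to H$ which kills $1$. For $H=\Hom^\pi_k(C,A)$, adding $\pi$ identifies the $\Gamma$-points with those twisting cochains $C\to A_\Gamma$ which reduce to $\pi$ on evaluation at $1$.

In particular, a $\Gamma$-point of $CH^\bullet(E)=\Hom^\tau(\sB E,E)$ is an $A_\infty$-functor $E\to E_\Gamma$, with a constant term allowed, which reduces to the identity. A $\Gamma$-point and a $\Gamma'$-point compose to give a $\Gamma\ox\Gamma'$-point. By the Yoneda lemma this defines a product on $\sB\,CH^\bullet(E)$. Its components insert several cochains into the inputs of another, so it is the usual brace structure.

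Now let $C\neq0$ be a curved dg coalgebra. Choose $u\in C^0$ with $\epsilon(u)=1$, taking $u$ grouplike if $C$ is connected, and put $\bar C=\ker\epsilon$. The cobar construction $R=\Omega C$ is the tensor algebra on $\bar C[-1]$. It has a unique curved dg structure for which the map $\iota:C\to R$, given by $\iota(u)=0$ and by desuspension on $\bar C$, is a twisting cochain. Every twisting cochain $\pi:C\to A$ equals $a\epsilon+\varphi\iota$ for a unique curved morphism $(\varphi,a):R\to A$ \cite[Section 6]{P}.

The normalized Hochschild complex of $C$ is $CH^\bullet(C)=\Hom^\iota_k(C,R)$, and composition with $\varphi$ is a dg algebra map
\[
\varphi_\ast:CH^\bullet(C)\to\Hom^\pi_k(C,A).
\]
The $\Gamma$-points of $CH^\bullet(C)$ are the curved morphisms $R\to R_\Gamma$ which reduce to the identity. Their composition gives the usual $B_\infty$-structure on $CH^\bullet(C)$, whose components apply several cochains to the outputs of another.

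We will use the following theorem of Keller \cite{K03}; see also \cite[Section 4]{LV05}. A quasi-isomorphism of dg categories $E\to E'$ induces an isomorphism $CH^\bullet(E')\cong CH^\bullet(E)$ in the homotopy category of $B_\infty$-algebras, which lifts the canonical isomorphism $HH^\bullet(E')\cong HH^\bullet(E)$.

\subsection{The comparison}

\begin{theorem}\label{thm:B}
Suppose that $\pi:C\to A$ is acyclic and $\cN_\pi$ is complete, both along $\cP$. Then there are a quasi-isomorphism of dg categories $E\to E'$ and a $B_\infty$-morphism
\[
\Theta:CH^\bullet(C)\to CH^\bullet(E')
\]
which induces $H^\bullet(\lambda_\pi\varphi_\ast)$ under the isomorphism $HH^\bullet(E')\cong HH^\bullet(E)$. In particular, $\Theta$ is a quasi-isomorphism if and only if $\varphi_\ast$ is.
\end{theorem}

\begin{proof}
After replacing $A$ by $A^a$ we may assume that $\pi=\varphi\iota$. Then $K=A\ox_RK_\iota\ox_RA$.

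\emph{Step 1: the category $E'$.} The kernel of $\varepsilon:K_\iota\to R$ contains the graded subbimodule $R\ox\bar C\ox R$, with quotient $\ker(R\ox R\to R)$. The map to this quotient induced by $d$ sends $1\ox c\ox1$ to $\iota(c)\ox1-1\ox\iota(c)$. It is bijective because $R$ is a tensor algebra. By Lemma~\ref{lem:contract}, the kernel of $K_\iota\to R$ is contractible.

Put $G_i=P_i\ox_RK_\iota$. This is a graded free right $R$-module, and it maps onto $P_i$ with contractible kernel. Let $G=\bigoplus G_i$, and let $E'$ be the dg category with morphism complexes $\Hom_R(G_j,G_i)$. The left action of $E$ on $G$ gives a functor $E\to E'$. Consider the composite
\[
\Hom_A(P_j,P_i)\to\Hom_R(G_j,G_i)\to\Hom_R(G_j,P_i)=\Hom_A(P_j\ox_AK,P_i).
\]
The second arrow is a quasi-isomorphism, since it is surjective with acyclic kernel. The composite is obtained by applying $\Hom_{A^e}(-,A)$ to the map
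\[
P_i^\vee\ox(P_j\ox_AK)\to P_i^\vee\ox P_j
\]
induced by $\varepsilon$. By acyclicity, $\Phi$ takes this map to a quasi-isomorphism. Its target is $A$-good. Its source is $A$-good too: filtering the right comodule $P_j\ox_\pi C$ by simples gives subquotients $P_i^\vee\ox N$ with $N\in\cN_\pi$, and Lemmas~\ref{lem:closure} and~\ref{lem:twosided} apply. So the composite is a quasi-isomorphism, and hence so is $E\to E'$.

\emph{Step 2: the morphism $\Theta$.} Choose graded bases of the $G_i$, so that $E'$ consists of column finite matrices over $R$. Let $E'_0$ be this graded category, with the entrywise derivation and the scalar curvature $c_R$. The differentials of the $G_i$ determine a twisting element $x$ with $E'=(E'_0)^x$.

Let $(\phi,a):R\to R_\Gamma$ be a $\Gamma$-point of $CH^\bullet(C)$. Applying $\phi$ to matrix entries, and viewing $a$ as a scalar matrix, gives a curved morphism $E'_0\to(E'_0)_\Gamma$. After twisting by $x$ we get a curved morphism
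\[
\Theta(\phi,a)=(\phi,\ a+\phi(x)-x):E'\to E'_\Gamma.
\]
A curved morphism is an $A_\infty$-functor with components in arities $0$ and $1$ only, so this is a $\Gamma$-point of $CH^\bullet(E')$. The construction is natural in $\Gamma$ and preserves identities. It also preserves the composition \eqref{eq:compose}, since
\[
(b+\psi(x)-x)+\psi(a+\phi(x)-x)=(b+\psi(a))+\psi\phi(x)-x.
\]
By the Yoneda lemma it defines a map of dg bialgebras.

\emph{Step 3: the map on cohomology.} Let $\Gamma$ be dual to $k[\eta]$, where $\eta^2=0$ and $|\eta|=1-n$. Then $\Gamma$-points are cocycles of degree $n$, and $\Theta$ acts on them by its linear term.

For a cocycle $f\in\Hom^\pi_k(C,A)$ of degree $n$, let $K_\pi(f)$ be $k[\eta]\ox K_\pi$ with differential $d-\eta\,l(f)$. It is an extension of $K_\pi$ by $\eta K_\pi$. Its class is $l(f)$, up to a sign which depends only on $n$ and which we suppress throughout. For a curved morphism $(\phi,a):A\to A[\eta]$ reducing to the identity, let $A_\phi$ be the bimodule $A[\eta]$, with left action through $\phi$ and differential $m\mapsto dm-am$. It is an extension of $A$ by $\eta A$. Comparing differentials shows that
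\begin{equation}\label{eq:ext}
K_\pi(f)=K_\pi\ox_AA_\phi\quad\text{whenever}\quad\pi+\eta f=a\epsilon+\phi\pi.
\end{equation}
These remarks apply equally to $\iota$ and to $\tau$.

Let $\theta\in CH^n(C)$ be a cocycle, with corresponding point $(\phi,a)$. By \eqref{eq:ext} for $\tau$, the class of $\Theta(\theta)$ is that of the extension $E'_\phi$ attached to $\Theta(\phi,a)$. Put $G_\phi=G\ox_RR_\phi$. The definition of $\Theta$, and \eqref{eq:ext} for $\iota$, give
\[
\Hom_R(G,G_\phi)=E'_\phi\qquad\text{and}\qquad G_\phi\ox_RP^\vee=\Phi(K_\pi(\varphi\theta)).
\]
The second of these extensions has class $\lambda_\pi(\varphi\theta)$.

It remains to compare them. Since $\Phi K=G\ox_RP^\vee$, the map $q$ and evaluation give maps
\[
\Hom_R(G,L)\longleftarrow\Hom_R(G,L)\ox_Ep\Phi K\longrightarrow L\ox_RP^\vee,
\]
natural in the $E$-$R$-bimodule $L$. For $L=G$, precompose them with the quasi-isomorphism $p\Phi K\to E'\ox_Ep\Phi K$. They become the standard quasi-isomorphisms $p\Phi K\to E\to E'$ and $p\Phi K\to\Phi K$. Now apply the three functors to the sequence $0\to\eta G\to G_\phi\to G\to0$, which is graded split over $R$. We get maps of short exact sequences of $E$-bimodules, which on the end terms are the standard identifications with $E$. So the two extensions have the same class.

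The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:B}
There are the following isomorphisms in the homotopy category of $B_\infty$-algebras.
\begin{enumerate}
\item For any curved dg coalgebra $C\neq0$, the complex $CH^\bullet(C)$ is isomorphic to the Hochschild complex of the dg category of twisted $\Omega C$-modules.
\item If $C$ is connected, possibly curved, and $\varphi:\Omega C\to A$ is a quasi-isomorphism of dg algebras, then $CH^\bullet(C)\cong CH^\bullet(A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Step 1 above, $\iota$ is acyclic along every set of twisted modules. For (1), take $\pi=\iota$ and let $\cP$ be as in Corollary~\ref{cor:cases}(3). In (2), $K_\iota$ is a semi-free $\Omega C$-bimodule. So $K_\iota\to K_\pi$ and $\varphi_\ast$ are quasi-isomorphisms, where $\pi=\varphi\iota$. Thus $\pi$ is acyclic and Theorem~\ref{thm:B} applies.
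\end{proof}

Part (2) applies to any filtered Koszul algebra and its Koszul dual coalgebra \cite[Section 8]{N}, since the associated graded map of $\varphi$ is a quasi-isomorphism by Koszulity. This includes Weyl and Clifford algebras.

\begin{remark}
Acyclicity alone does not make $\Theta$ a quasi-isomorphism. Let $C$ be the Koszul dual coalgebra of $k[t]$, and take $\varphi:k[t]\to k[t^{\pm1}]$. Then $\pi$ is acyclic, but $H^0(\Theta)=\varphi$ is not surjective.
\end{remark}

\section{The complex $B^!\ox^eB$ for quadratic rings}\label{sec:quad}

Let $B=k\langle V\rangle/(R)$, where now $R\subset V\ox V$ is a space of relations and $V$ is finite dimensional. Subscripts denote weights. Let $W$ be the subcoalgebra of the tensor coalgebra with
\[
W^{-n}=\bigcap_{i+j=n-2}V^{\ox i}\ox R\ox V^{\ox j}\quad(n\geq2),\qquad W^{-1}=V,\qquad W^0=k.
\]
The map $e:W\to V\subset B$ is a twisting cochain, and $\Hom^e_k(W,B)=B^!\ox^eB$. The algebra $B$ is Koszul exactly when $e$ is acyclic \cite[Section 2.1]{BLS}. In any case $K_e$ is a bounded above complex of free bimodules, so $\varepsilon$ induces a map
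\[
\chi:HH^\bullet(B)\to H^\bullet(\Hom^e_k(W,B)).
\]

\subsection{A converse}

\begin{theorem}\label{thm:converse}
Suppose that $B$ has finite global dimension, or is a finite module over its center. Then $\chi$ is bijective if and only if $B$ is Koszul.
\end{theorem}

\begin{proof}
Let $X=B\ox U\ox B$ be a minimal graded free resolution of the cone of $\varepsilon$. It is bounded above, its weights are nonnegative, and $dX\subset B_+X+XB_+$. The map $\chi$ is bijective exactly when $\Hom_{B^e}(X,B)$ is acyclic, and $B$ is Koszul exactly when $X=0$. So we assume that $X\neq0$ and show that $\Hom_{B^e}(X,B)$ is not acyclic.

Suppose $B$ has finite global dimension. Then it has finite projective dimension as a bimodule, and $W^{-n}\subset\mathrm{Tor}^B_n(k,k)$ vanishes for large $n$. So $X$ has a lowest nonzero term $X^{-n}$. Every bimodule map $X^{-n}\to B$ is a cocycle, while by minimality every coboundary takes values in $B_+$. A map sending a free generator to $1$ therefore gives a nonzero class.

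Suppose $B$ is finite over its center. By the Artin--Tate lemma, it is finite over the subalgebra generated by finitely many homogeneous central elements of positive weight. Let $L$ be the Koszul complex of $B$ on these elements. It is a bounded complex of bimodules whose terms are finite sums of weight shifts of $B$, and its cohomology is nonzero and finite dimensional.

Let $m$ be the largest weight in $H^\bullet(L)$, and let $j$ be the smallest weight in $U$. The subcomplex $L_{>m}$ is acyclic. So if $\Hom_{B^e}(X,B)$ were acyclic, then $\Hom_{B^e}(X,L/L_{>m})$ would be acyclic as well. The maps of weight $m-j$ form a direct summand of the latter complex. By minimality this summand is $\Hom_k(U_j,L_m)$, with differential induced by that of $L_m$ alone. It is not acyclic, by the choice of $m$ and $j$.
\end{proof}

\begin{example}
The converse fails if we drop all finiteness and allow $V$ to be infinite dimensional. The algebra $D=k\langle x,y\rangle/(x^2,y^2-xy)$ has Hilbert series $1+2t+2t^2+t^3$ and is not Koszul; compare \cite[Section 9]{BLS}. Its complex $X$ has generators of weight at least $4$, because the cone of $\varepsilon$ is acyclic in weights at most $3$ for any quadratic algebra.

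Let $S=k[t_1,t_2,\dots]$, and suppose $\zeta\in k^\times$ is not a root of unity. Let $B=D\ox^\zeta S$ be the twisted tensor product in which $t_ib=\zeta^mbt_i$ for $b\in D_m$. Its Koszul complex is the twisted tensor product of those of $D$ and $S$; see \cite[Chapter 3]{PP}. So the cone of $\varepsilon$ is quasi-isomorphic to $X\ox^\zeta S$, and $B$ is not Koszul.

Write $S^{(j)}$ for the bimodule $S$ with left action twisted by $t_i\mapsto\zeta^jt_i$. The terms of $X\ox^\zeta S$ are sums of bimodules $B\ox_SS^{(j)}\ox_SB$ with $j\geq4$. As an $S$-bimodule, $B$ is a finite sum of the $S^{(m)}$ with $m\leq3$. For $j\neq m$, the complex $\RHom_{S^e}(S^{(j)},S^{(m)})$ is the dual Koszul complex on the infinite regular sequence $(\zeta^j-\zeta^m)t_i$, so it is acyclic. Hence $\RHom_{B^e}(X\ox^\zeta S,B)=0$, and $\chi$ is bijective.
\end{example}

We do not know whether Theorem~\ref{thm:converse} holds for every finitely generated quadratic algebra.

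\subsection{A noncommutative cup product}

\begin{theorem}\label{thm:free}
Over any field, let
\[
B=k\langle x,y,a,b\rangle/(x^2,\ xa-ay,\ ya-ax,\ xb-by).
\]
Then $H^\bullet(B^!\ox^eB)$ contains a free algebra on two classes of degree $2$. In particular it is not graded commutative, so it is not the Hochschild cohomology ring of any dg algebra.
\end{theorem}

\begin{proof}
We first compute $W^{-3}$. Omitting tensor signs, an element of $R\ox V$ has the form
\[
xxv_0+(xa-ay)v_1+(ya-ax)v_2+(xb-by)v_3,\qquad v_i\in V.
\]
Sorting the terms by their first letter, we see that it lies in $V\ox R$ exactly when
\[
av_2,\qquad yv_3,\qquad yv_1+xv_2,\qquad xv_0+av_1+bv_3
\]
all lie in $R$. Now $R\cap aV=R\cap yV=0$ and $R\cap xV=kxx$. So $v_2=v_3=0$, then $v_1=0$, and finally $v_0\in kx$. Thus $W^{-3}=kx^{\ox3}$, and it follows that $W^{-n}=kx^{\ox n}$ for all $n\geq3$.

In $B$ we have $xaa=aya=aax$ and $xba=bya=bax$. So the elements $w_1=aa$ and $w_2=ba$ commute with $x$. Define $f_i:W^{-2}=R\to B$ by sending $x\ox x$ to $w_i$ and the other three relations to $0$. Then
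\[
[e,f_i](x^{\ox3})=xw_i-w_ix=0,
\]
so $f_1$ and $f_2$ are cocycles.

For a cochain $f$ of degree $2n$, let $\sigma(f)$ be the image of $f(x^{\ox2n})$ in $B/(x,y)=k\langle a,b\rangle$. The map $\sigma$ is multiplicative for the convolution product. It kills coboundaries, because their values on $x^{\ox2n}$ lie in $xB+Bx$. So it defines an algebra map from the even part of $H^\bullet(B^!\ox^eB)$ to $k\langle a,b\rangle$. This map sends the classes of $f_1$ and $f_2$ to $aa$ and $ba$, which generate a free subalgebra.
\end{proof}

\end{document}
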